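\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\Hur}{Hur}
\begin{document}

\title{On the density of discriminants of $G$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onig conjectured that, for every finite group $G$, the reduced discriminants of $G$-extensions of $\qq$ have positive density among the squarefree integers which are not trivially obstructed. We show that this fails already for $A_4$: almost no square is the discriminant of an $A_4$-quartic field. The cause is a shortage of extensions whose group is a quotient of $G$. Over $\ff_q(t)$, with $q$ large and prime to $|G|$, we prove that this is the only obstruction, for \emph{every} finite group. We determine the number of reduced discriminants of degree at most $n$ up to a factor $n^{o(1)}$, and we decide exactly when they have positive density. The main tool is a form of the Malle--Bhargava principle, sharp up to constants, which allows arbitrary weights on the local behaviour at the ramified primes.
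\end{abstract}
\maketitle

\section{Introduction}
\subsection{Distribution of discriminant values}
Let $G$ be a non-trivial finite group. A $G$-extension is a Galois extension with group $G$. The \emph{reduced discriminant} $\delta(F)$ of a $G$-extension $F/\qq$ is the product of the ramified primes. The heuristics of Malle and Bhargava (\cite{Malle}, \cite{Bhargava}) predict how many $G$-extensions have $\delta(F)\le X$. We ask instead how many \emph{integers} occur as $\delta(F)$. Equivalently, how likely is a finite set of primes to be the exact ramification locus of a $G$-extension?

A prime $p\nmid|G|$ can ramify only if some $g\ne1$ in $G$ is conjugate to $g^p$. Let $\nn_G$ be the set of squarefree integers composed of such primes and of prime divisors of $|G|$. Let $S(G)\subseteq\nn_G$ be the set of reduced discriminants of $G$-extensions. K\"onig isolated the following statement as one of the assumptions behind Malle's conjecture.

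\begin{conjecture}[{\cite[Conjecture 1.2]{Koenig}}]\label{conj}
The set $S(G)$ has positive density in $\nn_G$.
\end{conjecture}

In support of it, he proved that $S(G)$ meets every non-zero residue class modulo every large prime. His proof applies to all regular Galois groups over $\qq$ under the abc-conjecture, and unconditionally to many groups, among them $A_4$ (\cite[Theorems 2.1 and 6.2]{Koenig}).

Nevertheless, the conjecture is false for $A_4$. Here is the heuristic reason. Let $F$ be an $A_4$-extension with $\delta(F)=n$, and let $F_3$ be its cyclic cubic subfield. A prime $p>3$ dividing $n$ either ramifies or splits in $F_3$. Primes $p\equiv2$ mod $3$ must split, which has probability $1/3$. Primes $p\equiv1$ mod $3$ may also ramify, in two ways. If $n$ has $\omega_i$ prime factors $\equiv i$ mod $3$, the expected number of candidates for $F_3$ is thus of size $(7/3)^{\omega_1}(1/3)^{\omega_2}$. This is large on average. For almost all $n$, however, $\omega_1\sim\omega_2$, and then it tends to $0$ because $7/9<1$.

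Every quotient of $G$ imposes a condition of this kind, and the conditions interact. Our main theorem shows that over $\ff_q(t)$ they determine the answer for every finite group.

\subsection{Outline of the paper}
The results are stated in Section \ref{sec:results}. In Section \ref{sec:hurwitz} we count points on Hurwitz spaces with local conditions at a set of places whose degree is comparable to that of the whole branch locus. Section \ref{sec:weights} turns this into a weighted count of extensions, from which the main theorem follows in Section \ref{sec:proof}. Section \ref{sec:Q} deals with $\qq$ and is independent of Sections \ref{sec:hurwitz}--\ref{sec:proof}. Section \ref{sec:ex} contains examples.

\section{Main results}\label{sec:results}
\subsection{The rational numbers}
\begin{theorem}\label{thm:Q}
Let $G$ have exponent $e$, and let $N$ be a normal subgroup whose index is an odd prime $\ell\nmid\varphi(e)$. For $a\in(\zz/e\zz)^\times$, let $I_a$ be the image in $(G/N)^2$ of $\{(g,h): g\ne1,\ hgh^{-1}=g^a\}$, and put $w(a)=|I_a|/\ell$. Then for $0<\theta\le1$,
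$$\#\,S(G)\cap[1,X]\ll X(\log X)^{\gamma(\theta)-1}(\log\log X)^{O(1)},\qquad \gamma(\theta)=\frac1{\varphi(e)}\sum_a w(a)^\theta .$$
If the product of the non-zero $w(a)$ is less than $1$, then $S(G)$ has density zero in $\nn_G$.
\end{theorem}

\begin{corollary}\label{cor:Q}
Let $\beta_0=\min_\theta\frac12\big((7/3)^\theta+3^{-\theta}\big)=0.9916\ldots$. At most $X(\log X)^{\beta_0-1+o(1)}$ of the squares up to $X^2$ are discriminants of $A_4$-quartic fields, and Conjecture \ref{conj} fails for $A_4$. Moreover, for every $\epsilon>0$ there is a group $G$ such that $\nn_G$ contains all squarefree integers, while $\#\,S(G)\cap[1,X]\ll X/(\log X)^{1-\epsilon}$.
\end{corollary}

For comparison, the number of $A_4$-quartic \emph{fields} of discriminant at most $X^2$ is known to be $\gg X$ (\cite{Baily}) and is expected to have order $X\log X$ (\cite{Malle}).

\subsection{Rational function fields}
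Let $q$ be a prime power coprime to $|G|$, and put $K=\ff_q(t)$. Polynomials are always monic, a \emph{prime} $P$ is an irreducible polynomial, and $|A|=q^{\deg A}$. The reduced discriminant of an extension of $K$ is the product of the ramified primes. Let $S_q(G,n)$ be the number of polynomials of degree at most $n$ which are reduced discriminants of $G$-extensions of $K$.

Put $M=|G|\varphi(|G|)$. Call $d\in\zz/M\zz$ \emph{admissible} if some $g\ne1$ in $G$ is conjugate to $g^{q^d}$, and let $\rho$ be the proportion of admissible classes. The analogue of $\nn_G$ consists of the squarefree products of primes of admissible degree. It has $\asymp q^nn^{\rho-1}$ elements of degree at most $n$.

We have to keep track of constant subextensions, as in \cite{Turkelli}. A \emph{marked group} is a finite group $\Gamma$ of exponent dividing $|G|$, together with a normal subgroup $\Gamma_0$ and a coset $\sigma$ which generates $\Gamma/\Gamma_0$. A \emph{type} of $\Gamma$ is a triple
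$$\tau=(d,g,h),\qquad d\in\zz/M\zz,\quad g\in\Gamma_0,\quad h\in\sigma^d,\quad hgh^{-1}=g^{q^d}.$$
It is \emph{ramified} if $g\ne1$. A \emph{weight} is a function $z\ge0$ on types which is invariant under conjugation by $\Gamma$. If $N\le\Gamma_0$ is normal in $\Gamma$, then $\Gamma/N$ is again marked. We define the \emph{mean} of a function on types, and the induced weight on $\Gamma/N$, by
$$\mu(z)=\frac1{M|\Gamma_0|}\sum_\tau z(\tau),\qquad z_N(\bar\tau)=\frac1{|N|}\sum_{\tau\mapsto\bar\tau}z(\tau).$$
Note that $\mu(z_N)=\mu(z)$. With $0\log0=0$, put
$$\Phi_N(z)=\mu(z_N-z_N\log z_N),\qquad \beta=\max_{(G_0,\sigma)}\ \max_z\ \min_N\ \Phi_N(z).$$
Here $(G_0,\sigma)$ runs over the markings of $G$ with $G_0\ne1$, the weight $z$ is supported on ramified types, and $N$ runs over the normal subgroups of $G$ contained in $G_0$. For each marking this is a finite-dimensional concave maximization problem, which depends only on $q$ modulo $|G|$. Small weights show that $\beta>0$. Taking $N=G_0$ and using $x-x\log x\le1$ shows that $\beta\le\rho$.

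\begin{theorem}\label{thm:main}
Let $G$ be any non-trivial finite group, and let $q$ be coprime to $|G|$ and sufficiently large in terms of $|G|$.
\begin{itemize}
\item[i)] We have $S_q(G,n)=q^nn^{\beta-1+o(1)}$. More precisely,
$$q^nn^{\beta-1}\exp\big(-O(\sqrt{\log n})\big)\ll S_q(G,n)\ll q^nn^{\beta-1}(\log n)^{O(1)}.$$
\item[ii)] The analogue of Conjecture \ref{conj}, namely $S_q(G,n)\gg q^nn^{\rho-1}$, holds if and only if $\beta=\rho$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:ff}
For such $q$, the analogue of Conjecture \ref{conj} holds if $G$ is simple, symmetric or nilpotent, or has a central involution. It holds for $A_4$ if $q\equiv1$ mod $3$. If $q\equiv2$ mod $3$, then $S_q(A_4,n)=q^nn^{\beta_0-1+o(1)}$, with $\beta_0$ as in Corollary \ref{cor:Q}.
\end{corollary}

The proof rests on a counting theorem of independent interest. For a marked group $\Gamma$, a \emph{$\Gamma$-cover} is a continuous homomorphism $\psi:\mathrm{Gal}(K^{\rm sep}/K)\to\Gamma$ which maps the geometric Galois group onto $\Gamma_0$ and the lifts of Frobenius into $\sigma$. We write $\delta(\psi)$ for its reduced discriminant.

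From here to the end of Section \ref{sec:proof}, put $e=|G|$ and fix a primitive $e$-th root of unity $\zeta\in\overline{\ff}_q$. For each prime $P$ choose a place of $K^{\rm sep}$ above it. This determines a root $s$ of $P$. Choose a root $(t-s)^{1/e}$, an inertia element $x_P$ which multiplies it by $\zeta$, and a Frobenius element $y_P$ which fixes it. Define $y_\infty$ likewise, using $1/t$. The type of $\psi$ at $P$ is $\tau_P(\psi)=(\deg P,\psi(x_P),\psi(y_P))$.

\begin{theorem}\label{thm:weights}
Let $\Gamma$ be a marked group, and let $q$ be sufficiently large in terms of $|\Gamma|$. Let $Z\ge1$, and let $z\le Z$ be a weight.
\begin{itemize}
\item[i)] For each prime $P$ let $z_P\le Z$ be a weight, with $z_P=z$ whenever $\deg P<n/Z$. Then
$$\sum_{(\psi,D)}\ \prod_{P\mid D}z_P(\tau_P(\psi))\ll q^nn^{\mu(z)-1},$$
where $\psi$ is a $\Gamma$-cover and $D$ is a squarefree multiple of $\delta(\psi)$ of degree $n$.
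\item[ii)] Suppose that $\Gamma_0\ne1$ and that $z$ is supported on ramified types. There are $\eta>0$ and $n_0\in\nn$, depending only on $\Gamma$ and $q$, such that for all large multiples $n$ of $n_0$,
$$\sum_{\deg\delta(\psi)=n}\ \ \prod_{P\mid\delta(\psi),\ \deg P<\eta n}z(\tau_P(\psi))\gg q^nn^{\mu(z)-1}.$$
\end{itemize}
Both estimates are uniform in the weights, for given $Z$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[a)] The use of the homology of Hurwitz spaces in such problems goes back to Ellenberg, Venkatesh and Westerland (\cite{EVW}). Landesman and Levy (\cite{LL1}, \cite{LL2}) computed the stable homology in general and deduced the order of magnitude of the number of $G$-extensions of $K$. Their topological theorem is our essential input. Ellenberg and Shusterman (\cite{ES}) bound sums of the M\"obius function and related functions over conductors. These results count extensions with multiplicity. The passage to distinct discriminants requires control of the Frobenius elements at almost all ramified primes at once.
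\item[b)] As in Erd\H os's multiplication table problem, the exponent comes from integers with an atypical number of prime factors. The minimum over quotients resembles the minimum over subgraphs in the threshold for a random graph to contain a given graph.
\item[c)] Over $\qq$ we prove upper bounds only. Corollary \ref{cor:ff} suggests that $\beta_0$ is the true exponent for $A_4$. A proof seems to require control of the $2$-class groups of cyclic cubic fields, and we do not give one.
\end{itemize}
\end{remark}

\section{Preliminaries on Hurwitz spaces}\label{sec:hurwitz}
\subsection{Homology with fixed punctures}
Let $R$ be a finite $\Gamma_0$-set with a map $\pi:R\to\Gamma_0$ which is equivariant for conjugation. Then $R$ is a rack, and braid groups act on tuples in $R$ by the moves $(x,y)\mapsto(\pi(x)y,x)$. Let $\Hur(R)$ be the resulting covering of the configuration spaces of $\cc$. If $N$ is normal in $\Gamma_0$, the set of orbits $R/N$ is a rack of the same kind for $\Gamma_0/N$.

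\begin{theorem}[{\cite[Theorem 1.4.6]{LL2}}]\label{thm:LL}
Let $R$ be a finite rack, $C$ an orbit of $R$ acting on itself, and $N_C$ the group of permutations of $R$ generated by $C$. There are constants $I,J$, depending only on $|C|$ and the largest order of an element of $C$ acting on $R$, with the following property. Let $Y$ be a component of $\Hur(R)$ whose tuples generate $R$ and have $r_C$ entries in $C$. Let $Y'$ be its image in $\Hur(R/N_C)$. Then $H_i(Y,\zz[1/|N_C|])\to H_i(Y',\zz[1/|N_C|])$ is an isomorphism whenever $r_C>Ii+J$.
\end{theorem}

We need to hold many branch points fixed. Hurwitz spaces of punctured surfaces are treated in \cite{EL} and \cite{LL2}. Since uniformity in the punctures is crucial for us, we deduce the required statement directly from Theorem \ref{thm:LL}.

Let $R=c\sqcup R_1\sqcup\dots\sqcup R_m$ as a $\Gamma_0$-set, where $c$ is a union of conjugacy classes of $\Gamma_0$ on which $\pi$ is the inclusion. Put $N=\langle c\rangle$. The part of $\Hur(R)$ with $r$ entries in $c$ and one entry in each $R_j$ is a fibre bundle over the space of ordered $m$-tuples of distinct points of $\cc$. Let $H$ be one of its fibres.

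\begin{lemma}\label{lem:fibre}
Let $Y$ be a component of $H$ on which the $\pi$-images of the entries generate $\Gamma_0$, and on which each class in $c$ occurs at least $r_0$ times. Let $Y'$ be its image in $\Hur(R/N)$. Then $H^i(Y',\qq)\cong H^i(Y,\qq)$ for $r_0>Ii+J$, where $I,J\ge1$ depend only on $|\Gamma_0|$.
\end{lemma}
\begin{proof}
Choose a prime $\ell$ larger than $|\Gamma_0|$ and than the degree of $Y\to Y'$. A subgroup of finite index in the pure braid group $P_m$ acts trivially on $H^*(H,\ff_\ell)$. By the congruence subgroup property of pure braid groups (\cite{DDH}, \cite{Asada}, \cite{McR}), every subgroup of finite index contains the stabilizer of some tuple $(\delta_1,\dots,\delta_m)$ in some finite group $\Delta$.\footnote{This is often stated for $P_m$ modulo its centre. The centre is split off by the linking number of the first two strands, and that number modulo $k$ is detected by the Heisenberg group over $\zz/k\zz$.} The component $T$ of the ordered Hurwitz space of $\Delta$ through this tuple therefore has a fundamental group which acts trivially on $H^*(H,\ff_\ell)$.

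Form the rack $\tilde R=c\sqcup\bigsqcup_j(R_j\times\Delta)$ for the group $\Gamma_0\times\Delta$, where $\Delta$ acts on itself by conjugation and $c$ is identified with $c\times\{1\}$. Attach the $\delta_j$ to a tuple of $Y$. Let $\tilde Y$ be the component of $\Hur(\tilde R)$ so obtained, and $\tilde Y'$ its image in $\Hur(\tilde R/N)$. These are bundles over $T$. Their fibres are $Y$ and $Y'$, since $\pi_1(T)$ acts trivially on $H^0(H,\ff_\ell)$.

Each class in $c$ is an orbit of the subrack generated by our tuple. Its size, and the orders of its elements, are at most $|\Gamma_0|$. Applying Theorem \ref{thm:LL} to these classes one after another gives $H^i(\tilde Y',\ff_\ell)\cong H^i(\tilde Y,\ff_\ell)$ for $r_0>Ii+J$, with constants independent of $m$, $R_j$ and $\Delta$.

Write the direct image of $\ff_\ell$ under $\tilde Y\to\tilde Y'$ as $\ff_\ell\oplus\mathcal M$. Then $H^i(\tilde Y',\mathcal M)=0$ in this range. If $j$ is minimal with $H^j(Y',\mathcal M)\ne0$, the Leray spectral sequence gives
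$$H^j(\tilde Y',\mathcal M)=H^j(Y',\mathcal M)^{\pi_1(T)}=H^j(Y',\mathcal M)\ne0.$$
So $H^i(Y',\mathcal M)=0$ for $r_0>Ii+J$. The local system $\mathcal M$ is defined over $\zz_{(\ell)}$, and the rational statement follows by universal coefficients.
\end{proof}

\subsection{Covers with prescribed local behaviour}
Frobenius permutes the non-trivial conjugacy classes of $\Gamma_0$ through $g\mapsto fg^{1/q}f^{-1}$, with $f\in\sigma$. We call the union of the classes in an orbit a \emph{rational class}. The inertia classes at the geometric points above a ramified prime run evenly through one rational class. A \emph{local datum} consists of
\begin{itemize}
\item a non-empty union $c$ of rational classes, which generates a normal subgroup $N$ of $\Gamma$;
\item multiplicities $r_C$ for the $\Gamma_0$-classes $C\subseteq c$, constant on rational classes, with sum $r$;
\item a finite set $S$ of primes of total degree $m$, and a $\Gamma/N$-cover $\bar\psi$ unramified outside $S\cup\{\infty\}$;
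\item for each $P\in S$, a type $\tau_P=(\deg P,g_P,h_P)$ of $\Gamma$ above $\tau_P(\bar\psi)$.
\end{itemize}
Put $L=9|\Gamma|^2$. The datum is \emph{balanced} if $m\le Lr$ and all $r_C\ge r/L$.

Let $\Omega$ be the set of $\Gamma$-covers $\psi$ lifting $\bar\psi$ with the following two properties. For $P\in S$, the type $\tau_P(\psi)$ is $N$-conjugate to $\tau_P$. Outside $S\cup\{\infty\}$ there are exactly $r$ geometric branch points, of which $r_C$ have inertia class $C$. Let $B(\psi)$ be the polynomial with these $r$ roots, and put
$$\nu=\prod_{P\in S}|C_N(\tau_P)|^{-1},$$
where $C_N(\tau_P)$ is the centralizer of $g_P$ and $h_P$ in $N$.

We now parametrize $\Omega$. Lift the primes in $S$ to monic polynomials over the ring $\mathcal O$ of Witt vectors of $\ff_q$. Let $\mathcal C/\mathcal O$ be the space of configurations $B$ of $r$ points in $\mathbb A^1\setminus S$. By Abhyankar's lemma, a $\Gamma$-torsor on $\mathbb A^1\setminus(S\cup B)$ extends over a point $s$ of $S$ after adjoining $(t-s)^{1/e}$. We call its restriction to that point its tangential fibre, and similarly at $\infty$.

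Let $f\in\Gamma$ lift $\bar\psi(y_\infty)$. Consider $\Gamma$-torsors together with isomorphisms of their tangential fibres at $\infty$ and at each $P\in S$ with the unramified torsors defined by $f$ and by $h_P$. These objects have no automorphisms. By Grothendieck's specialization theory (\cite[Exp.\ XIII, \S2]{SGA}) they are classified by a finite \'etale cover of $\mathcal C$. We impose the following open and closed conditions.
\begin{itemize}
\item The geometric monodromy group is $\Gamma_0$, and the classes along $B$ have multiplicities $r_C$.
\item The inertia generator at $P\in S$ is $g_P$, under the given isomorphism. This condition is defined over $\mathcal O$ because $h_Pg_Ph_P^{-1}=g_P^{|P|}$.
\item The quotient by $N$, with its isomorphisms, is the one given by $\bar\psi$.
\end{itemize}
Let $\mathcal X$ be the disjoint union over $f$ of the resulting schemes. A point of $\mathcal X(\ff_q)$ is a cover $\psi\in\Omega$ together with elements $u_P\in N$ conjugating $\tau_P$ to $\tau_P(\psi)$. Thus
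\begin{equation}\label{eq:param}
\mathcal X(\ff_q)\to\Omega\quad\text{is surjective, with fibres of size }\nu^{-1}.
\end{equation}

The $N$-conjugacy classes in $c$, twisted by $\bar\psi$ and the inverse cyclotomic character, form an \'etale cover of $\mathbb A^1\setminus S$ of degree at most $|\Gamma|$. Let $\mathcal X'$ classify configurations $B$ together with a lift of each point to this cover, with multiplicities $r_C$. Recording the inertia generators up to $N$-conjugacy gives a finite \'etale map $\mathcal X\to\mathcal X'$. If $\omega(B)$ denotes the number of prime factors of $B$, then
\begin{equation}\label{eq:model}
\mathcal X'(\ff_q)\text{ has at most }|\Gamma|^{\omega(B)}\text{ points above }B.
\end{equation}
This remains true after summing over all choices of the multiplicities.

Over $\cc$, join $\infty$ to the $m$ points of $S$ by disjoint arcs. Comparing the trivializations at the two ends of the $j$-th arc gives an element $u_j\in\Gamma$, which lies in a fixed coset of $N$. For each $f$, this identifies $\mathcal X(\cc)$ with a union of components as in Lemma \ref{lem:fibre}. Here $R_j=\Gamma$ with the left multiplication action, and $\pi(u)=ub_ju^{-1}$, where $b_j$ is the prescribed inertia generator at the $j$-th point. The map to $\mathcal X'(\cc)$ is the one induced by $R\to R/N$.

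The geometric special fibre of $\mathcal X$ has the same components as $\mathcal X(\cc)$, with the same Betti numbers, and likewise for $\mathcal X'$. This follows from \cite[Proposition 7.7]{EVW} by pulling back to the ordered configuration space and taking invariants under the symmetric group. Indeed, after an unramified extension of $\mathcal O$, that space is the complement of a relative normal crossings divisor in a smooth proper scheme. For $m\ge2$ one uses a fibre of $\overline{M}_{0,r+m+1}\to\overline{M}_{0,m+1}$. For $m\le1$ it is a product of some $M_{0,k}$ with copies of $\mathbb G_m$ and $\mathbb A^1$.

\begin{lemma}\label{lem:comp}
Consider a balanced datum with $r$ sufficiently large, in terms of $\Gamma$ and $e$ only.
\begin{itemize}
\item[a)] The number of geometric components of $\mathcal X$ is bounded independently of the datum.
\item[b)] Suppose that $c=\Gamma_0\setminus\{1\}$ and that all $\tau_P$ are ramified. Suppose also that the multiplicity of each class, counted at the geometric points of $B$ and $S$ together, is divisible by $e$. Then some geometric component of $\mathcal X$ is defined over $\ff_q$.
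\end{itemize}
\end{lemma}
\begin{proof}
a) We adapt the argument of Conway and Parker. Fix $f$, and write a point of $\mathcal X(\cc)$ as $(g_1,\dots,g_r;u_1,\dots,u_m)$. A \emph{block} is a cluster of $e$ branch points with the same monodromy $g$. As $g^e=1$, a block can be moved along any path without changing the other entries or the $u_j$.

If some $g$ occurs more than $e$ times among the $g_i$, we can use braid moves to split off a block while keeping a copy of $g$ outside it. Repeating this, we obtain blocks and a remainder of length at most $e|\Gamma|$, with the $u_j$ unchanged. The remainder and the punctures still generate $\Gamma_0$. Moving a block along a loop can therefore replace its monodromy by any $\Gamma_0$-conjugate. Hence the tuples with given $(u_j)$ lie in a bounded number of components.

Since $r$ is large, there is a block in each class of $c$. Bring one next to the $j$-th arc, with any desired monodromy $g\in c$, and push one of its points across the arc. This multiplies $u_j$ by $g^{\pm1}$ and fixes the other $u_i$. We can then form blocks again and repeat. As $c$ generates $N$, each $u_j$ can be moved to a fixed representative of its coset. This proves a).

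b) Let $U$ be the group generated by symbols $[g]$, $g\in c$, with relations $[x][y][x]^{-1}=[xyx^{-1}]$. The \emph{lifting invariant} of a tuple is the product of its symbols. For generating tuples in which all multiplicities are large, it gives a bijection from braid orbits to the elements of $U$ with those multiplicities (\cite[Theorem 3.1]{Wood}). The element $[g]^e$ is central and depends only on the class of $g$. Let $v$ be the product of such elements which has the total multiplicities of our datum.

Fix $f$ and normalize the $u_j$ as in a). This fixes the monodromy at the punctures. The $g_i$ meet every non-trivial class, so they generate $\Gamma_0$. By the bijection, exactly one component has total invariant $v$. Its covers are unramified at $\infty$. By \cite[\S\S4--6]{Wood}, the invariant is algebraic and constant in families, and Frobenius acts on it by the ``discrete action'' of $q^{-1}$, combined in our twisted setting with conjugation by $f$. On products of the central elements $[g]^e$, this action just permutes the classes. It therefore fixes $v$, and hence the component.
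\end{proof}

\begin{prop}\label{prop:count}
There is $\vartheta\in(0,1)$ depending only on $|\Gamma|$ such that the following holds for $q$ large in terms of $|\Gamma|$. Consider a balanced datum. Let $Y$ be a geometric component of $\mathcal X$ defined over $\ff_q$, with image $Y'$ in $\mathcal X'$. Let $\lambda(B)=\sum_{E\mid B}\lambda_E$, where $|\lambda_E|\le1$ and $\lambda_E=0$ for $\deg E>\vartheta r$. Then, uniformly in the datum,
$$\sum_{Y(\ff_q)}\lambda(B)=\sum_{Y'(\ff_q)}\lambda(B)+O(2^{-r}q^r).$$
\end{prop}
\begin{proof}
Let $E$ be squarefree, prime to $S$, and of degree at most $r$. Let $Y_E$ and $Y'_E$ be the open subschemes on which $B$ is prime to a lift of $E$. Over $\cc$ they are again as in Lemma \ref{lem:fibre}, with a one-point set $R_j$ mapping to $1\in\Gamma_0$ added for each root of $E$. The comparison with characteristic zero applies to them as above. Their Betti numbers thus agree in degrees less than $(r/L-J)/I$.

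The space of $r$ points in a plane with $m'$ punctures is a disjoint union of at most $4^{r+m'}$ cells: cut along $m'$ arcs and use the Fox--Neuwirth cells in the complement. The space $Y_E$ is a cover of degree at most $|\Gamma|^{r+m}$ of such a space, with $m'\le(L+1)r$. So its total Betti number is at most $C_1^r$, where $C_1$ depends only on $|\Gamma|$.

The cohomology of $Y'_E$ is a Frobenius-stable direct summand of that of $Y_E$. Poincar\'e duality, the trace formula and Deligne's bounds now give
$$\#Y_E(\ff_q)-\#Y'_E(\ff_q)\ll C_1^r\,q^{r-r/(2IL)}.$$
By inclusion--exclusion the same holds for the points with $E\mid B$, with $2C_1$ in place of $C_1$. Take $\vartheta=1/(4IL)$ and $q^\vartheta\ge4C_1$, and sum over $E$.
\end{proof}

\section{Proof of Theorem \ref{thm:weights}}\label{sec:weights}
All sums over polynomials in this section are restricted to squarefree ones. A polynomial is \emph{$y$-rough} if all its prime factors have degree at least $y$, and \emph{$y$-smooth} if they all have degree at most $y$. We start with two standard lemmas.

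\begin{lemma}\label{lem:mult}
Let $f$ be multiplicative with $0\le f(P)\le Z$, and put $\Pi_n(f)=\prod_{\deg P\le n}(1+f(P)/|P|)$.
\begin{itemize}
\item[a)] We have $\sum_{\deg A=n}f(A)\le Zq^n\Pi_n(f)/n$.
\item[b)] We have $\sum_{\deg A\le n}f(A)/|A|\gg_Z\Pi_n(f)$.
\item[c)] For $u,\kappa\ge1$, the sum of $f(A)/|A|$ over $(n/u)$-smooth $A$ with $\deg A\ge n/4$ is $\ll_{Z,\kappa}\exp(-\kappa u)\Pi_n(f)$.
\end{itemize}
\end{lemma}
\begin{proof}
There are at most $q^d/d$ primes of degree $d$. For a), insert $n=\sum_{P\mid A}\deg P$ and sum over $P$ first. For b), give the $(n/2Z)$-smooth $A$ probabilities proportional to $f(A)/|A|$. The expected degree is at most $n/2$, so Markov's inequality applies, and the omitted primes contribute a bounded factor to $\Pi_n(f)$. For c), multiply each term by $\exp(4\kappa u\deg A/n-\kappa u)\ge1$ and take the Euler product.
\end{proof}

\begin{lemma}\label{lem:sieve}
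Let $0<y\le r$ and $u\in\nn$. There are functions $\lambda^\pm(B)=\sum_{E\mid B}\lambda_E^\pm$, with $|\lambda^\pm_E|\le1$ and $\lambda_E^\pm=0$ for $\deg E>10uy$, such that $\lambda^-\le1_{y\text{-rough}}\le\lambda^+$ and
$$\sum_{\deg B=r}Z^{\omega(B)}\lambda^+(B)\ll_Z\Big(\frac ry\Big)^Z\frac{q^r}r,\qquad
\sum_{\deg B=r}Z^{\omega(B)}(\lambda^+-\lambda^-)(B)\ll_Z4^{-u}\Big(\frac ry\Big)^Z\frac{q^r}r.$$
\end{lemma}
\begin{proof}
This is the Brun--Hooley sieve (\cite{FH}). For $j\ge0$ let $\omega_j$ count the prime factors of $B$ with degree in $[2^{-j-1}y,2^{-j}y)$. Put
$$k_j=2(j+u),\qquad a_j=\sum_{i\le k_j}(-1)^i\binom{\omega_j}i,\qquad b_j=\binom{\omega_j}{k_j+1}.$$
Then $1_{\omega_j=0}\le a_j\le1_{\omega_j=0}+b_j$ and $b_j\le2^{-k_j}3^{\omega_j}$. The functions $\lambda^+=\prod_ja_j$ and $\lambda^-=\lambda^+-\sum_jb_j\prod_{i\ne j}a_i$ have the required shape and bound the indicator function.

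Insert the upper bounds for $a_j$ and $b_j$, expand, and apply Lemma \ref{lem:mult}a) to each term. The sum of $1/|P|$ over each range of degrees is at most $1$. With $x_j=2^{-k_j}\exp(3Z)$, the two sums are therefore $\ll(r/y)^Zq^r/r$ times $\prod(1+x_j)$ and $(\sum x_j)\prod(1+x_j)$ respectively.
\end{proof}

We now prove the theorem. Write $z(\psi,D)=\prod_{P\mid D}z_P(\tau_P(\psi))$. Let $\epsilon(k)$ be the largest value of $z_P$ on a ramified type, for $\deg P\le k$.

\medskip
\noindent\textit{First step: Rough branch loci}\\
For a balanced datum and $0<y\le r$, we claim that
\begin{equation}\label{eq:rough}
\#\{\psi\in\Omega: B(\psi)\text{ is }y\text{-rough}\}\ll\nu\,(r/y)^{|\Gamma|}\,q^r/r.
\end{equation}
This is trivial for bounded $r$, and we may assume that $y\le\vartheta r/10$. Every $\ff_q$-point of $\mathcal X$ lies on a geometric component defined over $\ff_q$, and there are boundedly many of these by Lemma \ref{lem:comp}a). Apply Proposition \ref{prop:count} to $\lambda^+$, with $u=1$, on each of them. The claim follows from \eqref{eq:param}, \eqref{eq:model} and Lemma \ref{lem:sieve}.

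\medskip
\noindent\textit{Second step: Summing over one rational class}\\
Consider a datum in which $c$ is a single rational class and $m\le4|\Gamma|r$. For $P\notin S$, let $f(P)$ be $|N|^{-1}$ times the sum of $z_P(\tau)$ over the types $\tau$ above $\tau_P(\bar\psi)$ with inertia generator in $c$. Put $f(P)=0$ for $P\in S$. We claim that
\begin{equation}\label{eq:shiu}
\sum_{\psi\in\Omega}z(\psi,B(\psi))\ll\epsilon(r)\,\nu\,\Pi_r(f)\,q^r/r.
\end{equation}
We use the method of Erd\H os and Shiu (\cite{Shiu}). Order the prime factors of $B=B(\psi)$ by degree. Let $A$ be the longest initial product of degree at most $r/2$, and let $y$ be the degree of the next prime. Then $A$ is $y$-smooth, $B/A$ is $y$-rough, and $\deg A>r/2-y$.

Adjoin the primes of $A$, with their types, to $S$. The new datum is balanced. A type $\tau$ has $|N|/|C_N(\tau)|$ conjugates under $N$. So if we multiply the new value of $\nu$ by the weights at $A$ and sum over the $N$-classes of types at $A$, we get $\nu f(A)$.

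If $y>r/4$, then $B/A$ has weight $O(\epsilon(r))$. By \eqref{eq:rough}, these covers contribute $\ll\epsilon(r)\nu(q^r/r)\sum_Af(A)/|A|$, which is acceptable. Otherwise $r/2u<y\le r/u$ for some power of two $u\ge4$. Then $\deg A>r/4$, and $B/A$ has weight at most $\epsilon(r)Z^{2u}$. By \eqref{eq:rough} and Lemma \ref{lem:mult}c), these covers contribute $O(Z^{2u}u^{|\Gamma|}\exp(-\kappa u))$ times the right side of \eqref{eq:shiu}. For large $\kappa$ the sum over $u$ converges.

\medskip
\noindent\textit{Third step: Induction on the group}\\
Let $W(k)$ be the sum in i), taken over $\deg D=k$. Put
$$E_k(\psi)=\prod_{P\nmid\delta(\psi),\ \deg P\le k}\Big(1+\frac{z_P(\tau_P(\psi))}{|P|}\Big),\qquad
V_\Gamma(k)=\sum_{\deg\delta(\psi)\le k}\frac{z(\psi,\delta(\psi))}{|\delta(\psi)|}E_k(\psi).$$
Write $\mu=\mu(z)=\mu_0+\mu_1$, where $\mu_0$ and $\mu_1$ come from the unramified and the ramified types. We prove $V_\Gamma(n)\ll n^\mu$ by induction on $|\Gamma_0|$, for all $Z$ at once. If $\Gamma_0=1$, there is only one cover and the bound is clear. So let $\Gamma_0\ne1$, and note that then $\delta(\psi)\ne1$ for all $\psi$.

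For a rational class $c$, let $W_c(k)$ be the part of $W(k)$ in which the product $B$ of the primes with inertia in $c$ has degree at least $k/4|\Gamma|$. Apply \eqref{eq:shiu}, with $S$ the set of primes dividing $D/B$. Summing over the types at $P\in S$, whose inertia generators lie outside $c$, gives the part of $(z_P)_N(\tau_P(\bar\psi))$ which comes from such types. The remaining part appears in $\Pi_r(f)$ when $P\notin S$. Since $r=k-\deg S$, the sum over $S$ and $\bar\psi$ gives
\begin{equation}\label{eq:Wc}
W_c(k)\ll\epsilon(k)\,\frac{q^k}k\,V_{\Gamma/N}(k)\ll\epsilon(k)\,q^kk^{\mu-1}\qquad(k\le2n).
\end{equation}
Here $V_{\Gamma/N}$ is formed with the weights $(z_P)_N$. The last inequality is the induction hypothesis, with $2|\Gamma|Z$ in place of $Z$.

Now consider the covers with $k/2<\deg\delta(\psi)\le k$, where $k=2^{-j}n$. They have genus $O(k)$. The Chebotarev theorem for primes of degree $d$ thus holds with error $O(kq^{d/2})$, and so $E_n(\psi)\ll2^{j\mu_0}E_k(\psi)$. (Primes of degree between $n/Z$ and $n$ only contribute a bounded factor.) By Lemma \ref{lem:mult}b), $E_k(\psi)\ll\sum z(\psi,A)/|A|$, summed over $A$ prime to $\delta(\psi)$ of degree at most $k$. Each pair $(\psi,A\delta(\psi))$ is counted by some $W_c(k')$ with $k/2<k'\le2k$. By \eqref{eq:Wc}, these covers contribute
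$$\ll2^{j\mu_0}\epsilon(2k)k^\mu=\epsilon(2k)\,2^{-j\mu_1}n^\mu$$
to $V_\Gamma(n)$. For all but boundedly many $j$ we have $2k<n/Z$, and then $\epsilon(2k)\ll\mu_1$. Since $\sum_j\mu_12^{-j\mu_1}\ll1$, the induction is complete.

Finally, a pair counted by $W(n)$ but by no $W_c(n)$ has $\deg\delta(\psi)\le n/4$. Lemma \ref{lem:mult}a), applied to $D/\delta(\psi)$, bounds the contribution of such pairs by $O(q^nV_\Gamma(n)/n)$. Together with \eqref{eq:Wc}, this proves i).

\medskip
\noindent\textit{Last step: The lower bound}\\
Take $c=\Gamma_0\setminus\{1\}$, so that $N=\Gamma_0$ and $\bar\psi$ is the constant cover. Let $c_1,\dots,c_s$ be the rational classes, with $c_i$ consisting of $e_i$ conjugacy classes. Put $n_0=e\prod e_i$ and $\eta=\vartheta/20u$, where $u\ge|\Gamma|$ is an integer to be chosen.

Fix $A$ with $\deg A<\eta n$, and fix ramified types at its prime factors. These primes will be the set $S$, and we put $r=n-\deg A$. There are $\gg n^{s-1}$ ways to write $n=n_1+\dots+n_s$ with $n_0\mid n_i$ and $n_i\ge n/2s$. For each of them, choose the $r_C$ so that the primes of $AB$ with inertia in $c_i$ have total degree $n_i$. This datum is balanced, and Lemma \ref{lem:comp}b) provides a component $Y$ over $\ff_q$. Here $\mathcal X'$ is a form of a coloured configuration space, so it is geometrically connected and $Y'=\mathcal X'$.

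The $\ff_q$-points of $\mathcal X'$ are the tuples of polynomials $B_i\in\ff_{q^{e_i}}[t]$ of degree $r_C$, for $C\subseteq c_i$, such that the product $B$ of their norms is squarefree and prime to $A$. Taking all the norms irreducible gives $\gg q^r/n^s$ points for which $B$ is $\eta n$-rough. Over all $(n_i)$ this makes at least $c_0q^r/n$ points, with $c_0>0$ independent of $u$.

Apply Proposition \ref{prop:count} to $\lambda^-$, with $y=\eta n$, and sum over $(n_i)$. By \eqref{eq:model} and Lemma \ref{lem:sieve}, the components $Y$ together have at least
$$\big(c_0-O(4^{-u}u^{|\Gamma|})\big)q^r/n-O(n^s2^{-r}q^r)$$
points for which $B$ is $\eta n$-rough. Fix $u$ large. By \eqref{eq:param} we obtain $\gg\nu q^n/(n|A|)$ covers of reduced discriminant $AB$ with the given types at $A$. Multiplying by the weights and summing over the types and over $A$, we see that the sum in ii) is
$$\gg\frac{q^n}n\sum_{\deg A<\eta n}\frac1{|A|}\prod_{P\mid A}z_{\Gamma_0}(\deg P).$$
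Here the types of $\Gamma/\Gamma_0$ are identified with $\zz/M\zz$. By Lemma \ref{lem:mult}b), this is $\gg q^nn^{\mu-1}$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Every $G$-extension with non-trivial reduced discriminant comes from a $G$-cover for some marking with $G_0\ne1$. We fix a marking. For a weight $z$ put $b_N=\mu(z_N\log z_N)$, so that $\Phi_N(z)=\mu(z)-b_N$. Theorem \ref{thm:weights} will be applied only to groups of order at most $|G|^2$.

\medskip
\noindent\textit{First step: The upper bound}\\
Consider reduced discriminants $D=\delta(\psi)$ of degree exactly $n$. Lemma \ref{lem:mult}a) with $f(P)=2$ shows that only $O(q^n/n)$ of them have $\omega(D)>3\log n$, and we discard these. For the others, record how many $P\mid D$ have their type in each conjugacy class of types. There are $(\log n)^{O(1)}$ possible records.

Given a record, define a weight $z$ by requiring that the number for each class $\mathcal T$ equal $\mu(z1_{\mathcal T})\log n$. This weight is bounded and supported on ramified types. So there is some $N$ with $\Phi_N(z)\le\beta$. For every $\psi$ with this record,
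$$\prod_{P\mid D}z_N(\tau_P(\psi\bmod N))=n^{b_N}.$$
By Theorem \ref{thm:weights}i) for $G/N$, there are $\ll q^nn^{\mu(z)-b_N-1}\le q^nn^{\beta-1}$ such pairs $(\psi\bmod N,D)$. Summing over records and degrees gives the upper bound in i). It also gives the ``only if'' part of ii).

\medskip
\noindent\textit{Second step: A truncated second moment}\\
Let $z$ be a weight supported on ramified types. The following estimates are uniform for bounded $z$. Let $n$ be a large multiple of $n_0$, which is no loss since $S_q(G,n)$ increases with $n$. For a $G$-cover $\psi$ with $\deg\delta(\psi)=n$, put
$$z(\psi)=\prod_Pz(\tau_P(\psi)),\qquad L_N(\psi)=\sum_P\log z_N(\tau_P(\psi\bmod N)),$$
where $P$ runs over the prime factors of $\delta(\psi)$ of degree less than $\eta n$. We only consider covers with $z(\psi)>0$. By Theorem \ref{thm:weights}, their total weight is $\asymp Q:=q^nn^{\mu(z)-1}$.

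Suppose that $\Lambda$ is a real number such that the covers with $\max_NL_N(\psi)\le\Lambda$ carry at least half of the total weight. We claim that
\begin{equation}\label{eq:second}
S_q(G,n)\gg Q\exp(-\Lambda).
\end{equation}
Let $F(D)$ be the total weight of those covers with $\delta(\psi)=D$. By the Cauchy--Schwarz inequality, it suffices to prove $\sum_DF(D)^2\ll Q\exp(\Lambda)$.

A pair $(\psi_1,\psi_2)$ is a $\Gamma$-cover for one of finitely many marked subgroups $\Gamma\le G\times G$. Both projections map $\Gamma$ onto $G$ and $\Gamma_0$ onto $G_0$. Hence $N=\{x:(1,x)\in\Gamma_0\}$ is normal in $G$, and $|\Gamma_0|=|G_0||N|$. A type of $\Gamma$ is a pair of types of $G$, and we define a bounded weight on $\Gamma$ by
$$w(\tau_1,\tau_2)=\frac{z(\tau_1)z(\tau_2)}{z_N(\tau_2\bmod N)},$$
with value $0$ if the numerator vanishes. Given $\tau_1$, the type $\tau_2$ is determined modulo $N$. Therefore $\sum_{\tau_2}w(\tau_1,\tau_2)\le|N|z(\tau_1)$, which gives $\mu(w)\le\mu(z)$.

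If $\delta(\psi_1)=\delta(\psi_2)$, then $z(\psi_1)z(\psi_2)$ equals $\exp(L_N(\psi_2))$ times the product of the values of $w$ at the ramified primes of degree less than $\eta n$. Theorem \ref{thm:weights}i) for $\Gamma$, with weight $1$ at the larger primes, bounds the contribution of $\Gamma$ by $O(Q\exp(\Lambda))$. This proves \eqref{eq:second}.

\medskip
\noindent\textit{Third step: The lower bound in i)}\\
For $0<s\le1$, the weight $\tau\mapsto z(\tau)z_N(\tau\bmod N)^s$ has mean $\mu(z_N^{1+s})$. So Theorem \ref{thm:weights}i) gives
\begin{equation}\label{eq:tail}
\sum_\psi z(\psi)\exp(sL_N(\psi))\ll q^nn^{\mu(z_N^{1+s})-1}.
\end{equation}
Since $x\log^2x$ is bounded near $0$, we have $\mu(z_N^{1+s})=\mu(z)+sb_N+O(s^2)$ uniformly. Take $s=(\log n)^{-1/2}$. For a large constant $C$, it follows that
\begin{equation}\label{eq:conc}
L_N(\psi)\le b_N\log n+C\sqrt{\log n}\quad\text{for all }N,
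\end{equation}
outside a set carrying at most a quarter of the total weight. Now choose the marking and $z$ so that $\min_N\Phi_N(z)=\beta$. Then \eqref{eq:second}, with $\Lambda=\max_Nb_N\log n+C\sqrt{\log n}$, completes the proof of i).

\medskip
\noindent\textit{Last step: Positive density}\\
Suppose that $\beta=\rho$, and that this value is attained by the weight $z^0$. Since $x-x\log x\le1$ with equality only at $x=1$, the function $z^0_{G_0}$ is the indicator function of the admissible classes.

If $|G_0|=2$, we use instead the indicator function of the ramified types. It has mean $1$ and all $L_N$ vanish, so \eqref{eq:second} holds with $\Lambda=0$ and we are done.

Let $k=|G_0|>2$. We remove the loss $C\sqrt{\log n}$ by slightly favouring primes of degree divisible by $M$. Put
$$H_N(z)=\Phi_N(z)-\Phi_{G_0}(z)=b_{G_0}-b_N=-\mu\big(z_N\log(z_N/z_{G_0})\big).$$
This function is homogeneous of degree one, and it is superadditive by the log-sum inequality. By assumption, $H_N(z^0)\ge0$.

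Let $v$ be the indicator function of the types $(0,g,h)$ with $g\ne1$ and $h\in\{1,g\}$. For $N\ne G_0$, the non-zero values of $v_N/v_{G_0}$ are among
$$\frac k{2(k-1)}\qquad\text{and}\qquad\frac{(|N|-1)k}{|N|(k-1)}.$$
Both are less than $1$. So there is $\alpha>0$ with $H_N(v)\ge\alpha$ for all $N\ne G_0$.

Let $C$ be a constant for which \eqref{eq:conc} is valid for all weights $z^0+\xi v$ with $0\le\xi\le1$. Take $z=z^0+\xi v$ with $\xi=C/(\alpha\sqrt{\log n})$. For $N\ne G_0$ we have $H_N(z)\ge\xi\alpha$, so \eqref{eq:conc} implies $L_N(\psi)\le b_{G_0}\log n$.

It remains to treat $N=G_0$. On its support, $z_{G_0}=1+O(\xi)$. Hence
$$\mu(z_{G_0}^2)=\mu(z)+b_{G_0}+O(1/\log n),\qquad\Phi_{G_0}(z)=\rho+O(1/\log n).$$
By \eqref{eq:tail} with $s=1$, there is a constant $C'$ such that $L_{G_0}(\psi)\le b_{G_0}\log n+C'$ outside a further quarter of the weight. Thus \eqref{eq:second} applies with $\Lambda=b_{G_0}\log n+C'$, and
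$$S_q(G,n)\gg q^nn^{\Phi_{G_0}(z)-1}\gg q^nn^{\rho-1}.$$
This proves ii). \qed

\section{Proof of Theorem \ref{thm:Q}}\label{sec:Q}
In this section $e$ is the exponent of $G$. It suffices to count the parts $n$ of reduced discriminants which are prime to $|G|$. Put $w(n)=\prod_{p\mid n}w(p)$. We only consider squarefree $n$ prime to $|G|$ with $w(n)>0$, and we read $w^{\theta-1}$ as $0$ where $w$ vanishes.

Identify $G/N$ with the group of $\ell$-th roots of unity. Let $R(n)$ be the number of primitive Dirichlet characters $\chi$ of order $\ell$, unramified outside $n|G|$, whose values on tame inertia and Frobenius generators form a pair in $I_p$ for each $p\mid n$. If $n$ comes from a $G$-extension, then $R(n)\ge1$. Distinguishing $w(n)\ge1$ from $w(n)<1$, we obtain
\begin{equation}\label{eq:Q}
\#\,S(G)\cap[1,X]\ll\sum_{n\le X}w(n)^\theta+\sum_{n\le X}w(n)^{\theta-1}R(n).
\end{equation}
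For a multiplicative function $g\ge0$ which is supported on squarefree integers and bounded on primes, one has (\cite[Theorem 01]{HT})
\begin{equation}\label{eq:HT}
\sum_{n\le Y}g(n)\ll\frac Y{\log2Y}\exp\Big(\sum_{p\le Y}\frac{g(p)}p\Big).
\end{equation}
This bounds the first sum in \eqref{eq:Q} by $O(X(\log X)^{\gamma(\theta)-1})$.

The set $I_a$ is stable under $(g,h)\mapsto(g,hg)$. Hence $w=w_0+w_1$, where
$$w_0(a)=\ell^{-1}\#\{h:(1,h)\in I_a\},\qquad w_1(a)=\#\{g\ne1:(g,1)\in I_a\}.$$
Let $\mu_i$ be the average of $w^{\theta-1}w_i$ over $(\zz/e\zz)^\times$, so that $\mu_0+\mu_1=\gamma(\theta)$.

In the second sum of \eqref{eq:Q}, let $f\mid n$ be the part of the conductor of $\chi$ prime to $|G|$. A Dirichlet character is determined by its restrictions to the inertia groups, so there are $O(w_1(f))$ possibilities for $\chi$ with given $f$. The sum over $n/f\le X/f$ is bounded by \eqref{eq:HT}, applied with $g_\chi(p)=w(p)^{\theta-1}1_{(1,\chi(p))\in I_p}$.

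Expand $g_\chi$ in the characters $\chi^j\chi'$, with $0\le j<\ell$ and $\chi'$ a character modulo $e$. Since $\ell\nmid\varphi(e)$, only one of these is principal, and its coefficient is $\mu_0$. Let $F\le f<2F$. We claim that, for all but $O(F^{1/2})$ characters $\chi$ and uniformly in $Y\ge1$,
\begin{equation}\label{eq:good}
\sum_{p\le Y}g_\chi(p)/p\le\mu_0\log\log3Y+O(\log\log\log100F).
\end{equation}
Indeed, by the zero density theorem \cite[Theorem 12.2]{Mont}, all but $O(F^{1/2})$ primitive characters of conductor $O(F)$ have no zero with real part at least $19/20$ and imaginary part at most $F$ in absolute value. For such a non-principal character $\chi_1$, the explicit formula gives
$$\sum_{p\le x}\chi_1(p)\log p\ll(x^{19/20}+x/F)\log^2(xF).$$
This is $O(x/\log x)$ for $(\log3F)^{100}\le x\le\exp(F^{1/4})$. For larger $x$ the Siegel--Walfisz theorem gives the same bound. The smaller primes, and those dividing $f$, are estimated trivially, and \eqref{eq:good} follows by partial summation. For the exceptional characters, the Siegel--Walfisz theorem alone gives \eqref{eq:good} with error $\epsilon\log F+O_\epsilon(1)$.

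By \eqref{eq:HT}, the sum of $w(f)^{\theta-1}w_1(f)$ over $F\le f<2F$ is $O(F(\log2F)^{\mu_1-1})$. The exceptional characters, even with their larger error term, only add $O(F^{2/3})$ to this. So the range $F\le f<2F$ contributes
$$\ll X(\log2F)^{\mu_1-1}\big(\log(2X/F)\big)^{\mu_0-1}(\log\log X)^{O(1)}.$$
Summing over the powers of two $F\le X$ gives the stated bound.

Finally, $\nn_G$ has $\asymp X(\log X)^{\gamma(0+)-1}$ elements up to $X$. The derivative of $\gamma$ at $0+$ is $\varphi(e)^{-1}\sum_{w(a)>0}\log w(a)$. If it is negative, a small $\theta$ shows that $S(G)$ has density zero in $\nn_G$. \qed

\section{Examples}\label{sec:ex}
The first example proves Corollary \ref{cor:Q}, and the other two prove Corollary \ref{cor:ff}.

\begin{example}\label{ex:frob}
Let $\ell$ be an odd prime dividing $2^k-1$, and let $G=\ff_{2^k}\rtimes C_\ell$, with $C_\ell$ acting by multiplication. The exponent is $2\ell$. As $G$ contains involutions, $\nn_G$ contains all squarefree integers. Every involution has centralizer $N=\ff_{2^k}$, and an element $g$ of order $\ell$ is conjugate to $g^a$ only if $a\equiv1$ mod $\ell$. So $w(1)=\ell-1+1/\ell$, and $w(a)=1/\ell$ for the other $\ell-2$ classes. The product of these values is less than $1$. Conjecture \ref{conj} therefore fails for all these groups. Moreover $\gamma(1/2)\le2/\sqrt\ell$, which tends to $0$.

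For $\ell=3$ and $k=2$ we have $G=A_4$, and $\gamma$ attains its minimum $\beta_0$ at $\theta=0.133\ldots$. Every non-trivial element of $A_4$ has index $2$ as a permutation. So the discriminant of an $A_4$-quartic field is the square of its reduced discriminant, up to bounded powers of $2$ and $3$.
\end{example}

\begin{example}
Take $G_0=G$. Suppose that for each admissible $d$ there is $g_d\ne1$ with $g_d^{q^d}=g_d$, whose centralizer maps onto the centralizer of its image in every quotient of $G$. Let $z$ be the indicator function of the types $(d,g,h)$ with $g$ conjugate to $g_d$. For each admissible $d$ there are $|G|$ such types, and they map onto $|G/N|$ types of $G/N$ with fibres of equal size. So $z_N$ takes only the values $0$ and $1$, and $\Phi_N(z)=\rho$ for all $N$. Hence $\beta=\rho$.

One may take for $g_d$ any involution in a non-abelian simple group, a transposition in a symmetric group, or a central involution. If $G$ is nilpotent and $d$ is admissible, then $q^d\equiv1$ modulo some prime $\ell$ dividing $|G|$, and one may take a central element of order $\ell$.
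\end{example}

\begin{example}
Let $G=A_4$, and let $V$ be its subgroup of order $4$. If $G_0=V$, ramified types exist only for $3\mid d$, so these markings give at most $1/3$.

Let $G_0=G$. Put $w_d=7/3$ if $q^d\equiv1$ mod $3$, and $w_d=1/3$ otherwise. As in Example \ref{ex:frob}, the ramified types of degree $d$ have $3w_d$ images modulo $V$. Fix the values $x_d=z_G(d)$. By concavity, $\Phi_V$ is largest when $z_V=x_d/w_d$ on these images, and then
$$\Phi_G(z)=\frac1M\sum_d(x_d-x_d\log x_d),\qquad\Phi_V(z)=\Phi_G(z)+\frac1M\sum_dx_d\log w_d.$$
Each image has at least four ramified types above it. Taking $z$ constant on these, we get $z\le z_V$ and hence $\Phi_1(z)\ge\Phi_V(z)$. Since $\max_x(x-x\log x+\theta x\log w)=w^\theta$, the minimax theorem gives
$$\beta=\min_{0\le\theta\le1}\frac1M\sum_dw_d^\theta.$$
This equals $1=\rho$ if $q\equiv1$ mod $3$, and $\beta_0$ if $q\equiv2$ mod $3$.
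\end{example}

\end{document}
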